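\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{On groups of germs that do not act on Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every countable group of germs of orientation-preserving homeomorphisms of the line at the origin acts faithfully on the line. Navas asked whether the same is true for the plane. We show that it is not. More generally, for every $n\geq 2$ we construct a finitely presented group that has a nontrivial action by germs of homeomorphisms at the origin of $\R^n$, but no nontrivial action on $\R^n$. Hence, in every codimension $n\geq 2$, there is a closed manifold $L$ that is a leaf with nontrivial holonomy of a $C^0$ foliation, although every foliated $\R^n$-bundle over $L$ is a product.
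\end{abstract}

\maketitle

\section{Introduction}

Let $\cG_n$ be the group of germs at the origin of orientation-preserving local homeomorphisms of $\R^n$ that fix the origin. Near a compact leaf $L$, a transversely oriented foliation of codimension $n$ is described by its \emph{holonomy} $\pi_1(L)\to\cG_n$. Every such homomorphism is the holonomy of a foliated neighborhood of $L$ (\cite{Hae}). A \emph{foliated $\R^n$-bundle} over $L$ is a more global object: it is the suspension of an action $\pi_1(L)\to\Homeo(\R^n)$. The stability problem for $L$ asks whether $\pi_1(L)$ can act nontrivially by germs, and one would like to reduce it to a problem about actions on $\R^n$.

In codimension one this can be done. Navas proved that $\cG_1$ is left-orderable, so each of its countable subgroups acts faithfully on the line (\cite[Remark 1.1.13]{DNR}). Together with Witte Morris' theorem on amenable left-orderable groups (\cite{WM}), this gives the $C^0$ stability theorem conjectured by Thurston in \cite{Thu}. Nariman and Yazdi (\cite{NY}) extended the argument to perturbations of the foliation. They also showed that a countable group acts nontrivially on the oriented line if and only if it has a nontrivial homomorphism to $\cG_1$ (\cite[Corollary 2.7]{NY}). Countability matters here, since Mann (\cite{Mann}) proved that $\cG_1$ itself has no nontrivial action on the line.

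Navas asked whether every countable subgroup of $\cG_2$ is isomorphic to a subgroup of $\Homeo_+(\R^2,0)$. See \cite[Question 5.1]{NY}, and see \cite{DNR} for the version concerning finitely generated groups and arbitrary homeomorphisms of the plane. Nariman and Yazdi asked more generally whether their equivalence holds for $\R^n$ with $n>1$ (\cite[Question 5.2]{NY}). The difficulty is to control \emph{all} actions of a countable group, with no regularity assumption. Orders do not suffice: Hyde (\cite{Hyde}) showed that even the group of homeomorphisms of the disk fixing the boundary is not left-orderable. There are structure theorems for actions of full homeomorphism groups (see \cite{CM} and references therein), but they rely on automatic continuity and do not apply to countable subgroups.

Our main theorem shows that the reduction fails in every dimension greater than one.

\begin{thm}\label{thm:main}
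For every $n\geq 2$ there is a finitely presented group $G$ such that
\begin{enumerate}
\item there is a nontrivial homomorphism $G\to\cG_n$; and
\item every homomorphism $G\to\Homeo(\R^n)$ is trivial.
\end{enumerate}
\end{thm}

Passing to the image of $G$ gives the following.

\begin{cor}
For every $n\geq 2$, the group $\cG_n$ has a nontrivial finitely generated subgroup with no nontrivial action on $\R^n$. In particular, the answer to Navas' question is negative.
\end{cor}

Realizing $G$ as the fundamental group of a closed $4$-manifold gives the statement for foliations.

\begin{cor}
For every $n\geq2$ there is a closed smooth $4$-manifold $L$ that is a leaf with nontrivial holonomy of a transversely oriented codimension-$n$ $C^0$ foliation, and such that every foliated $\R^n$-bundle over $L$ is a product.
\end{cor}

Theorem \ref{thm:main} is false for $n=1$, as recalled above. It is also false for germs of $C^1$ diffeomorphisms in every dimension. Indeed, by Thurston's theorem (\cite{Thu}), a nontrivial finitely generated group of such germs either has a nontrivial linear part or maps onto $\Z$, and in both cases it acts nontrivially on $\R^n$.

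We now describe the proof. Write $\R^n\setminus\{0\}=S^{n-1}\times\R$, with the origin at $t=+\infty$. The maps $\sigma(t)=t+1$, $u(t)=2t$ and $v(t)=2^t$ define germs satisfying
\begin{equation}\label{eq:BG}
u\sigma u^{-1}=\sigma^2,\qquad v\sigma v^{-1}=u .
\end{equation}
These are the relations of the Baumslag--Gersten group. Its representation by germs was observed by Olshanskii (see \cite{NB}), and Mann (\cite{Mann}) used affine germs in a similar spirit. The relations \eqref{eq:BG} cannot hold on a connected manifold on which $\sigma$ acts properly and cocompactly: the first forces $u$ to have a bounded forward orbit, and the second forbids it. So the task is to force $\sigma$ to act properly by adding finitely many generators and relations. We take these from the lifts of homeomorphisms of $S^{n-1}\times S^1$, which include a finite group $F$ of rotations.

The main tool is a fixed point theorem of Borsuk--Ulam type, proved in Section \ref{sec:fixed}. For $n\geq3$, Smith theory provides an invariant line, and the fixed point theorem shows that $\sigma$ has only one fixed point on it. For $n=2$ there is no such line. There we use subgroups that are supported in small disks and cannot act on the circle (Section \ref{sec:circle}). In an arbitrary action that is faithful on $F$, the maximal components of their supports form an open cover of the punctured plane, in which far apart disks give disjoint open sets. This cover yields a coarsely equivariant map to the torus, and properness of $\sigma$ follows.

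\section{Groups of germs and finite presentations}

In this section we define a subgroup $\cK$ of $\cG_n$ and the finitely presented groups that approximate it. We fix $n\geq 2$ and write $[a,b]=aba^{-1}b^{-1}$.

\subsection{Periodic germs}
Identify $\R^n\setminus\{0\}$ with $S^{n-1}\times\R$ by $x\mapsto(x/|x|,-\log|x|)$. Let $\sigma,u,v\in\cG_n$ act on the second coordinate $t$ as in the introduction. Put $\tau=\sigma^{13}$ and
\[ M=(S^{n-1}\times\R)/\langle\tau\rangle=S^{n-1}\times\R/13\Z . \]
Any larger prime could replace $13$. Give $M$ the product metric in which the great circles of $S^{n-1}$ also have length $13$. Let $\cH$ be the group of all lifts to $S^{n-1}\times\R$ of elements of $\Homeo_0(M)$. It is a central extension of $\Homeo_0(M)$ by $\langle\tau\rangle$, and it embeds in $\cG_n$ by taking germs at $t=+\infty$. Define
\[ \cK=\langle \cH,u,v\rangle<\cG_n . \]

If $n=2$, let $F$ be the group generated by the rotation $r$ through the angle $2\pi/13$. If $n\geq3$, let $F\cong(\Z/2)^{n-1}$ be the group of diagonal matrices in $\mathrm{SO}(n)$. In both cases $F<\cH$, and $F$ commutes with $\sigma$, $u$ and $v$.

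By a \emph{ball} we mean an open metric ball in $M$ of radius less than $6$. We use normal coordinates on it in which the last basis vector $e_n$ is the $t$-direction. The group $\mathrm{O}(n-1)$ acts on the first $n-1$ coordinates. A ball $B$ is \emph{small} if its radius is less than $1/2$ and each element of $F$ either fixes its center or moves $B$ off itself. Every point is the center of a small ball. If $B$ is small, then $FB$ is a disjoint union of balls, and $\sigma$ moves $FB$ off itself.

Let $\cH_B<\cH$ consist of the lifts of compactly supported homeomorphisms of $B$ that are the identity outside the preimage of $B$. We use the following classical theorems.
\begin{enumerate}
\item[(H1)] The groups $\cH/\langle\tau\rangle=\Homeo_0(M)$ and $\cH_B\cong\Homeo_c(\R^n)$ are simple (\cite{And,Fis,EK}).
\item[(H2)] If the balls $B_i$ cover $M$, then the groups $\cH_{B_i}$ generate $\cH$. This is the fragmentation of isotopies (\cite[Corollary 1.3]{EK}), since every element of $\cH$ is the end of a lifted isotopy.
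\item[(H3)] The discrete group $\cH_B$ is acyclic (\cite{Mat}).
\end{enumerate}

\subsection{Normal generation}
Let $T$ be Thompson's group of dyadic piecewise linear homeomorphisms of the circle, and let $\widetilde T$ be the group of its lifts to the line. The group $T$ is simple, and $\widetilde T$ is finitely generated and perfect (\cite{CFP,GS}). Hence $\widetilde T$ is normally generated by any non-central element.

\begin{lem}\label{lem:normal}
Every finite subset of $\cK$ lies in a finitely generated subgroup of $\cG_n$ that contains $F$ and is normally generated by each nontrivial element of $F$.
\end{lem}

\begin{proof}
Let $\widetilde T$ act on the coordinate $t$ with period $13$, so that $\widetilde T<\cH$ has center $\langle\tau\rangle$. Consider the finitely generated subgroups $R<\cH$ that contain $\widetilde T$ and are normally generated by it. They form a directed family, so their union $N$ is a subgroup.

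If $B$ is small and $g\in\cH_B$, then $g$ commutes with a non-central element $a\in\widetilde T$. For $R$ in the family, the normal closure of $\widetilde T$ in $\langle R,gRg^{-1}\rangle$ contains $a\in g\widetilde Tg^{-1}$. It therefore contains $g\widetilde Tg^{-1}$, and so $gRg^{-1}$. Thus $g$ normalizes $N$. By (H2), $N$ is normal in $\cH$, and by (H1), $N=\cH$.

By (H1), the normal closure in $\cH$ of each nontrivial $f\in F$ contains a non-central element of $\widetilde T$. Choose $R$ in the family so that it contains $F$, the finitely many conjugators needed for this, and any prescribed finite subset of $\cH$. Then $R$ has the required properties.

These properties are preserved by joins, and by conjugation by germs that commute with $F$. Since $v(t)>t$, the germ $v$ is conjugate to $\sigma$ by a germ acting only on $t$, and so is $u$. Hence $u$ and $v$ also lie in subgroups with the required properties, and the lemma follows.
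\end{proof}

\subsection{Finitely presented approximations}
For a finite set $\Sigma\subset\cK$, let $G_\Sigma$ be the group with generating set $\Sigma$ and with a relation $ab=c$ whenever $a,b,c\in\Sigma$ satisfy $ab=c$ in $\cK$. These groups are finitely presented, and $\cK$ is their direct limit. A statement about $G_\Sigma$ holds \emph{eventually} if it holds for every $\Sigma$ that contains a suitable finite set.

Each argument below names finitely many elements of $\cK$. We assume that they belong to $\Sigma$, and we use the same letters for the corresponding generators of $G_\Sigma$. Likewise, a subgroup of $\cK$ with a chosen finite generating set also stands for the subgroup of $G_\Sigma$ with the same generators. We use two facts.
\begin{enumerate}
\item[(G1)] Any finite collection of relations that holds in $\cK$ eventually holds in $G_\Sigma$. In particular, the inclusion of a finitely presented subgroup $\Gamma<\cK$ eventually lifts to $G_\Sigma$.
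\item[(G2)] Suppose that $\Gamma$ is the fundamental group of a closed aspherical manifold and lies in an acyclic subgroup of $\cK$. Then eventually the map $H^i(G_\Sigma;\F_2)\to H^i(\Gamma;\F_2)$ is zero for all $i>0$.
\end{enumerate}
For (G2), note that the reduced homology of $\Gamma$ is finite-dimensional and dies in $\cK$. Homology commutes with direct limits, so it already dies in some $G_\Sigma$. Now dualize.

\section{Fixed points of finite sets of homeomorphisms}\label{sec:fixed}

In this section we produce common fixed points in arbitrary actions of $G_\Sigma$ on $\R^n$. Cohomology has coefficients in $\F_2$.

\subsection{Iterated Klein bottle groups}
Let
\[ \Gamma_d=\langle s_1,\dots,s_d \mid s_is_{i+1}s_i^{-1}=s_{i+1}^{-1},\ [s_i,s_j]=1 \text{ for } j\geq i+2\rangle . \]
Then $\Gamma_d=\Gamma_{d-1}\rtimes\langle s_1\rangle$, where $\Gamma_{d-1}=\langle s_2,\dots,s_d\rangle$ and $s_1$ acts by the involution $\alpha$ that inverts $s_2$ and fixes the other generators. Define $\chi\colon\Gamma_d\to\{\pm1\}$ by $\chi(s_d)=-1$ and $\chi(s_i)=1$ for $i<d$. Let $w\in H^1(\Gamma_d)$ be the corresponding class.

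\begin{lem}\label{lem:bott}
The group $\Gamma_d$ is the fundamental group of a closed aspherical manifold, and $w^d\neq0$.
\end{lem}

\begin{proof}
Let $s_i$ act on $\R^d$ by adding $1$ to the coordinate $x_i$ and, if $i<d$, changing the sign of $x_{i+1}$. The quotient is the real Bott manifold $X_d$. Here $X_0$ is a point carrying the trivial line bundle $L_0$, and $X_i$ is the projective bundle $\mathbb{P}(L_{i-1}\oplus\R)\to X_{i-1}$, with tautological line bundle $L_i$. The first Stiefel--Whitney class $w_i$ of $L_i$ records the parity of the exponent of $s_i$, so $w=w_d$. By the projective bundle formula, $H^*(X_i)$ is free over $H^*(X_{i-1})$ with basis $1,w_i$, and $w_i^2=w_{i-1}w_i$. Hence $w_d^d=w_{d-1}^{d-1}w_d$, which is nonzero by induction.
\end{proof}

\begin{lem}\label{lem:wandering}
Let $D$ and $B$ be concentric balls with $\overline D\subset B$. For every $d$ there is an embedding $\Gamma_d<\cH_B$, commuting with $\mathrm{O}(n-1)$, such that the sets $\gamma D\subset M$, $\gamma\in\Gamma_d$, are pairwise disjoint and their diameters tend to zero.
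\end{lem}

\begin{proof}
After a radial change of coordinates, it suffices to find such an action on the closed unit ball of $\R^n$ that fixes the boundary, with $D$ some smaller concentric ball. This is trivial for $d=0$.

Given the action of $\Gamma_{d-1}$, let $s_1$ be the translation of $\R^n$ by $3e_n$. Let $\gamma\in\Gamma_{d-1}$ act on the unit ball centered at $3ke_n$ as $s_1^k\alpha^k(\gamma)s_1^{-k}$, for each $k\in\Z$, and trivially elsewhere. This defines an action of $\Gamma_d$ in which each element moves points a bounded distance. Conjugate it by $x\mapsto x/(1+|x|)$. The resulting action on the open unit ball extends by the identity to the boundary, and it has the required properties.
\end{proof}

Let $\mathcal{C}_B<\cH_B$ be the subgroup of elements commuting with $\mathrm{O}(n-1)$. The case $d=1$ gives the usual proof that every $g\in\cH_B$ is a commutator. Namely, if $g$ is supported in $D$, then $g=[g',s_1]$ with $g'=\prod_{k\geq0}s_1^kgs_1^{-k}$. If $g\in\mathcal{C}_B$, this is a commutator in $\mathcal{C}_B$.

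Given an embedding as in Lemma \ref{lem:wandering}, define injective homomorphisms $\Delta_\pm\colon\cH_D\to\cH_B$ by
\[ \Delta_\pm(h)=\prod_{\chi(\gamma)=\pm1}\gamma h\gamma^{-1}. \]
The products are homeomorphisms because the factors have disjoint supports whose diameters tend to zero. The images of $\Delta_+$ and $\Delta_-$ commute, and for $\gamma\in\Gamma_d$ and $g,h\in\cH_D$ we have
\begin{align}
\gamma\Delta_\pm(h)\gamma^{-1}&=\Delta_{\pm\chi(\gamma)}(h),\label{eq:swap}\\
\Delta_+(h)\,g\,\Delta_+(h)^{-1}&=hgh^{-1}.\label{eq:inner}
\end{align}

\subsection{A coincidence theorem}
Suppose that a group $G$ acts on $\R^n$ and that a homomorphism $\Gamma_d\to G$ is given. Call $Y\subset\R^n$ \emph{admissible} if it is either a single point fixed by $\Gamma_d$ or the complement of a point fixed by $G$.

The next proposition is proved by an argument of Borsuk--Ulam type. For a related use of the Klein bottle relation in the plane, see Le Roux \cite{LR}.

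\begin{prop}\label{prop:BU}
Assume that $H^i(G)\to H^i(\Gamma_d)$ is zero for all $i>0$. Let $a_1^\pm,\dots,a_k^\pm\in G$ satisfy $\gamma a_j^\pm\gamma^{-1}=a_j^{\pm\chi(\gamma)}$ for all $\gamma\in\Gamma_d$, and suppose that $d\geq nk$. Then every admissible set $Y$ contains a point $y$ with $a_j^+y=a_j^-y$ for all $j$.
\end{prop}

\begin{proof}
Put $\Gamma=\Gamma_d$, and denote the Borel construction by a subscript. We first check that $H^*(\Gamma)\to H^*(Y_\Gamma)$ is injective. This is clear if $Y$ is a point. Otherwise $Y_\Gamma\to B\Gamma$ is a spherical fibration pulled back from $BG$. Its mod $2$ Euler class then vanishes, and the Gysin sequence gives the claim. By Lemma \ref{lem:bott}, $w^{nk}\neq0$ in $H^*(Y_\Gamma)$.

Let $C\simeq\R P^{n-1}$ be the space of unordered pairs of distinct points of $\R^n$. Let $x\in H^1(C_G)$ be the class of the double cover by ordered pairs. The classes $1,x,\dots,x^{n-1}$ restrict to a basis of $H^*(C)$. By the Leray--Hirsch theorem,
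\[ x^n=c_1x^{n-1}+\dots+c_n \qquad\text{for some } c_i\in H^i(G). \]

The set $U_j=\{y\in Y\mid a_j^+y\neq a_j^-y\}$ is open in $Y$ and $\Gamma$-invariant. The map $U_j\to C$ given by $y\mapsto\{a_j^+y,a_j^-y\}$ is $\Gamma$-equivariant, and $\gamma$ reverses the order of the pair exactly when $\chi(\gamma)=-1$. So the induced map $(U_j)_\Gamma\to C_G$ pulls $x$ back to $w$. It pulls each $c_i$ back to zero by hypothesis. Hence $w^n=0$ on $(U_j)_\Gamma$. If the $k$ sets $U_j$ covered $Y$, then $w^{nk}$ would vanish on $Y_\Gamma$, a contradiction.
\end{proof}

\begin{lem}\label{lem:diag}
Let $S\subset\cH_D$ be finite, and construct $\Delta_\pm$ using $d\geq3n|S|$. Let $\Gamma<\cK$ be any copy of $\Gamma_d$ that lies in an acyclic subgroup and satisfies \eqref{eq:swap}. Then eventually, for every action of $G_\Sigma$ on $\R^n$, the set $\Delta_+(S)$ has a common fixed point in every set that is admissible for $\Gamma\to G_\Sigma$.
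\end{lem}

\begin{proof}
Write each $h\in S$ as $a^{-1}b^{-1}ab$ with $a,b\in\cH_D$, and put $a_\pm=\Delta_\pm(a)$ and $b_\pm=\Delta_\pm(b)$. By (G1), (G2) and Proposition \ref{prop:BU}, a given admissible set contains a point $y$ such that, for every $h\in S$,
\[ a_+y=a_-y,\qquad b_+y=b_-y,\qquad a_+b_+y=a_-b_-y . \]
Elements with opposite signs commute, so
\[ a_+b_+y=a_-b_-y=a_-b_+y=b_+a_-y=b_+a_+y . \]
Thus $\Delta_+(h)$ fixes $y$.
\end{proof}

\subsection{Fixed points of arbitrary finite sets}
We now pass from elements of the form $\Delta_+(h)$ to arbitrary elements, by applying Lemma \ref{lem:diag} twice. Call $[a,b]$ a \emph{symmetric commutator} if $a,b\in\cH$ commute with $F$ and are both the identity outside the preimage of $FB$, for some small ball $B$.

\begin{prop}\label{prop:fixed}
Let $D$ and $B$ be concentric balls with $\overline D\subset B$, and let $S\subset\cH_D$ be finite. There is a subgroup $\Gamma\cong\Gamma_d$ of $\cH$, for some $d$, with the following property. Eventually, for every action of $G_\Sigma$ on $\R^n$, the set $S$ has a common fixed point in every set that is admissible for $\Gamma\to G_\Sigma$. If $B$ is small, then $\Gamma$ can be chosen to consist of symmetric commutators.
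\end{prop}

\begin{proof}
Choose concentric balls with $\overline{D'}\subset B'\subset D$. Lemma \ref{lem:wandering} gives $\Gamma'\cong\Gamma_{3n}$ in $\cH_{B'}$, with associated homomorphisms $\Delta'_\pm\colon\cH_{D'}\to\cH_{B'}$. Take $1\neq h'\in\cH_{D'}$ and put $z=\Delta'_+(h')$. This is a nontrivial element of the simple group $\cH_D$. So there is a finite set $S_1\subset\cH_D$ with
\[ S\subset\langle hzh^{-1}\mid h\in S_1\rangle . \]
Enlarge $S_1$ to contain the generators of $\Gamma'$.

Apply Lemma \ref{lem:wandering} to $D\subset B$ with $d=3n|S_1|$, obtaining $\Gamma<\mathcal{C}_B$ and $\Delta_\pm$. If $B$ is small, replace $\Gamma$ by its image under
\[ g\longmapsto\prod_f fgf^{-1},\qquad g\in\mathcal{C}_B, \]
where $f$ runs over coset representatives for the stabilizer of $B$ in $F$. This stabilizer acts on $B$ through $\mathrm{O}(n-1)$. So the formula defines an injective homomorphism on $\mathcal{C}_B$ whose image commutes with $F$. The new group $\Gamma$ consists of symmetric commutators and still satisfies \eqref{eq:swap}. It lies in $\prod_f\cH_{fB}$, which is acyclic by (H3).

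Let $Y$ be admissible for $\Gamma$. By Lemma \ref{lem:diag}, some $y\in Y$ is fixed by $\Delta_+(S_1)$. In particular, $y$ is fixed by $\Delta_+(\Gamma')$. This is a copy of $\Gamma_{3n}$ in the acyclic group $\cH_B$, and by \eqref{eq:inner} it satisfies \eqref{eq:swap} for $\Delta'_\pm$. Applying Lemma \ref{lem:diag} to it and to the admissible set $\{y\}$, we find that $z$ fixes $y$. Hence $hzh^{-1}=\Delta_+(h)z\Delta_+(h)^{-1}$ fixes $y$ for every $h\in S_1$, and so $S$ fixes $y$.
\end{proof}

\begin{cor}\label{cor:propagate}
For every finite set $S\subset\cH$ there is a finite set $S'$ of symmetric commutators such that eventually $\Fix(S')\subset\Fix(S)$ in every action of $G_\Sigma$ on $\R^n$.
\end{cor}

\begin{proof}
Cover $M$ by finitely many balls $D_i$, each with closure in a concentric small ball. By (H2), $S$ lies in the group generated by finite sets $S_i\subset\cH_{D_i}$. Apply Proposition \ref{prop:fixed} to each $S_i$, and let $S'$ consist of the generators of the resulting groups $\Gamma$. A point of $\Fix(S')$ is an admissible set for each of them.
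\end{proof}

\section{Circle actions and invariant domains}\label{sec:circle}

In this section we collect the planar topology needed for $n=2$.

\begin{definition}
A countable group is \emph{circle-free} if every homomorphism from it to $\Homeo_+(S^1)$ is trivial.
\end{definition}

A group generated by finitely many circle-free subgroups is circle-free. The following criterion, for a finitely generated group, involves only finitely many relations. It therefore passes to $G_\Sigma$ by (G1).

\begin{lem}\label{lem:criterion}
Suppose that a countable group $Q$ contains elements $a$ and $c$ such that
\begin{enumerate}
\item[i)] each of $a$ and $c$ is a product of two commuting conjugates of $c$;
\item[ii)] $a^2$ is central; and
\item[iii)] $a$ normally generates $Q$.
\end{enumerate}
Then $Q$ is circle-free.
\end{lem}

\begin{proof}
We first show that $a$ has a fixed point in every orientation-preserving action on the circle or the line. The rotation number is invariant under conjugation and additive on commuting elements. So on the circle, i) shows that $c$, and then $a$, has rotation number zero. On the line, suppose that $a$ has no fixed point. By ii), we can conjugate the action so that it commutes with the unit translation $a^{\pm2}$. The same argument then shows that $a$ has translation number zero, whereas this number is $\pm1/2$.

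In both cases $\Fix(a)=\Fix(a^2)$ is nonempty and $Q$-invariant. By iii), $Q$ fixes it pointwise. If $Q$ acted nontrivially on the circle, it would thus act on a component of the complement of $\Fix(Q)$. This would be an action on the line with no global fixed point, which is impossible.
\end{proof}

The next construction adapts Hyde's use of periodic shears (\cite{Hyde}).

\begin{lem}\label{lem:Q}
If $n=2$, then for every ball $D$ the group $\cH_D$ contains a nontrivial finitely generated subgroup $Q$ satisfying the hypotheses of Lemma \ref{lem:criterion}.
\end{lem}

\begin{proof}
Let $I$ and $J$ be disjoint closed standard dyadic intervals in $\R/\Z$. Let $\varphi_{I,J}$ be the function that increases affinely from $0$ to $1/2$ on $I$, decreases affinely from $1/2$ to $0$ on $J$, and is constant on the two remaining arcs. Thompson's group $T$ acts transitively on these functions. For $I,J,K$ in cyclic order, we have
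\[ \varphi_{I,K}=\varphi_{I,J}+\varphi_{J,K},\qquad \varphi_{I,J}+\varphi_{J,I}=1/2 . \]
Fix one such function $\varphi$. Let $\widetilde T_x$ and $\widetilde T_y$ be the copies of $\widetilde T$, with period $1$, acting on the two coordinates of $\R^2$. Let $Q$ be generated by these two groups and the shears
\[ c(x,y)=(x+\varphi(y),y),\qquad c'(x,y)=(x,y+\varphi(x)). \]
Put $a(x,y)=(x+1/2,y)$ and $a'(x,y)=(x,y+1/2)$. By the identities above, each of $a$ and $c$ is a product of two commuting $\widetilde T_y$-conjugates of $c$. The same holds for $a'$, $c'$ and $\widetilde T_x$. This gives i), and ii) holds because $Q$ commutes with integer translations.

For iii), pass to the quotient by the normal closure of $a$. There $\widetilde T_x$ is trivial, so $c'=c'^2$ and $c'$ is trivial. Then $a'$, $\widetilde T_y$ and $c$ are trivial in turn.

Finally, each element of $Q$ moves points a bounded distance. Identify $\R^2$ radially with a ball whose closure lies in $D$, and extend by the identity. This embeds $Q$ in $\cH_D$.
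\end{proof}

For a group $P$ of homeomorphisms, write $\supp(P)$ for the open complement of $\Fix(P)$.

\begin{lem}[Brown--Kister \cite{BK}]\label{lem:BK}
A group $P$ of orientation-preserving homeomorphisms of a sphere preserves each component of $\supp(P)$.
\end{lem}

\begin{proof}
Suppose that $g\in P$ moves a component $\Omega$ off itself. The map equal to $g$ on $\Omega$ and to the identity elsewhere is continuous. It misses $\Omega$, so it has degree zero. But each point of $g\Omega$ has exactly two preimages, both of local degree $+1$.
\end{proof}

The last lemma follows the ideas of Calegari \cite{Cal}. We use two of the results there. First, a countable circularly orderable group acts faithfully on the circle, preserving orientation. Second, if $C$ is a compact totally disconnected subset of the plane, then the group of homotopy classes of orientation-preserving homeomorphisms of $\R^2\setminus C$ that fix the end at infinity is circularly orderable (\cite[Theorem A]{Cal}, where the plane is compactified to a disk).

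\begin{lem}\label{lem:boundary}
Let a circle-free group $P$ act on $S^2$, preserving orientation. Suppose that $P$ preserves a connected open set $\Omega$ and fixes a point $y\in\Omega$. Then $P$ fixes $\partial\Omega$ pointwise.
\end{lem}

\begin{proof}
Each component of $S^2\setminus\Omega$ is a continuum with connected complement. Collapse each of them to a point. By Moore's theorem (\cite{Moo}) the quotient is a sphere, and the image $C$ of $S^2\setminus\Omega$ is compact and totally disconnected. The group $P$ acts on the plane obtained by removing $y$, and it preserves $C$. By Calegari's theorem, each element of $P$ is homotopically trivial on the complement of $C$. It therefore acts trivially on the first homology of this complement, which is the group of locally constant functions $C\to\Z$. Thus $P$ fixes $C$ pointwise. In other words, $P$ preserves each component $K$ of $S^2\setminus\Omega$.

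Every point of $\partial\Omega$ lies in the frontier of some such $K$. If $K$ is a point, it is fixed. Otherwise $P$ acts on the circle of prime ends of the simply connected domain $S^2\setminus K$ (see \cite{Pom}), and this action is trivial. So $P$ fixes every point of the frontier of $K$ that is accessible from $S^2\setminus K$. These points are dense in the frontier.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We say that a homeomorphism acts \emph{properly} if every compact set meets only finitely many of its iterates. In all dimensions, the contradiction will come from the following lemma.

\begin{lem}\label{lem:expand}
Let $\sigma$ and $u$ be homeomorphisms of a connected manifold $X$ with $u\sigma u^{-1}=\sigma^2$. If $\sigma$ acts properly with compact quotient, then $u$ does not act properly.
\end{lem}

\begin{proof}
Choose a compactly supported continuous function $\phi\geq0$ with $\sum_j\phi\circ\sigma^{-j}=1$, and put $h=\sum_j j\,(\phi\circ\sigma^{-j})$. Then $h\circ\sigma=h+1$, and $h$ is proper. The function $h\circ u-2h$ is $\sigma$-invariant, so it is bounded in absolute value by some $C>0$. Hence $u$ maps each of the sets $U_\pm=\{\pm h>C\}$ into itself. The two open sets $\bigcup_{j\geq0}u^{-j}(U_\pm)$ are nonempty and disjoint, so some point lies in neither. Its forward orbit stays in the compact set $\{|h|\leq C\}$.
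\end{proof}

\subsection{Dimension at least three}
We recall some Smith theory; see \cite{Bor}, or \cite{BV} for a summary. Let an elementary abelian $2$-group $E$ act on $S^n$ with a fixed point. For each subgroup $K$, the set $\Fix(K)$ is a mod $2$ cohomology manifold with the mod $2$ cohomology of a sphere, of some dimension $\delta(K)\geq0$. It consists of two points if $\delta(K)=0$, and it is a circle if $\delta(K)=1$. For a nontrivial character $\psi$ of $E$, put $n_\psi=\delta(\ker\psi)-\delta(E)\geq0$. Borel's formula, applied to the action of $E$ on $\Fix(K)$, states that
\begin{equation}\label{eq:borel}
\delta(K)-\delta(E)=\sum_{\psi\neq1,\ \psi|_K=1}n_\psi .
\end{equation}

\begin{lem}\label{lem:line}
Let $n\geq3$, and let $F\cong(\Z/2)^{n-1}$ act faithfully on $\R^n$, preserving orientation. Then $\Fix(F)$ is a single point, and some subgroup of $F$ has fixed set homeomorphic to $\R$.
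\end{lem}

\begin{proof}
Extend the action to $S^n$, and let $1\neq s\in F$. We have $\delta(\langle s\rangle)<n$, since a proper closed subset of $S^n$ has no cohomology in degree $n$. Suppose that $\delta(\langle s\rangle)=n-1$. Then $\Fix(s)$ has two complementary components by Alexander duality, and both are invariant by Lemma \ref{lem:BK}. Replacing $s$ by the identity on one of them gives a nontrivial involution that fixes an open set, contrary to Newman's theorem (\cite{New}). So \eqref{eq:borel} gives
\[ \sum_{\psi(s)=-1}n_\psi=n-\delta(\langle s\rangle)\geq2\qquad\text{for all } s\neq1 . \]
In particular, the characters with $n_\psi>0$ span the character group, which has rank $n-1$. If $\sum n_\psi=n-1$, they form a basis and each has $n_\psi=1$. An element $s$ of the dual basis then violates the inequality. Since $\sum n_\psi=n-\delta(F)$, we conclude that $\sum n_\psi=n$ and $\delta(F)=0$. As $2(n-1)>n$, some $n_\psi$ equals $1$, and then $\delta(\ker\psi)=1$. Removing the point at infinity gives the lemma.
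\end{proof}

\begin{prop}\label{prop:high}
Let $n\geq3$. Eventually, no orientation-preserving action of $G_\Sigma$ on $\R^n$ is faithful on $F$.
\end{prop}

\begin{proof}
Apply Corollary \ref{cor:propagate} with $S=F$ to obtain $S'$. Each $[a,b]\in S'$ satisfies
\begin{equation}\label{eq:displace}
[a,b]=[[a,\sigma],b],
\end{equation}
because $\sigma a^{-1}\sigma^{-1}$ commutes with $a$ and $b$. By (G1), we may assume that \eqref{eq:BG} and \eqref{eq:displace} hold in $G_\Sigma$. We may also assume that $\sigma,u,v$ and these elements $a,b$ commute with $F$, and that each $a$ and $b$ commutes with $\sigma^{13}$.

Suppose that $F$ acts faithfully. Let $o$ and $\ell$ be the point and the line given by Lemma \ref{lem:line}. Both are preserved by the centralizer of $F$. The set $X=\ell\cap\Fix(\sigma^{13})$ is preserved by $\sigma$ and by each $a$ and $b$. On $X$, the map $\sigma^2$ is increasing and of finite order, so it is the identity. Since $13$ is odd, $\sigma$ is also the identity on $X$. By \eqref{eq:displace}, $S'$ fixes $X$ pointwise. Therefore
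\[ X\subset\Fix(S')\subset\Fix(F)=\{o\}. \]

So $o$ is the only fixed point of $\sigma$ on $\ell$. Moreover, $\sigma=u^{-1}\sigma^2u$ preserves both components of $\ell\setminus\{o\}$. Both statements also hold for $u=v\sigma v^{-1}$. Thus $\sigma$ and $u$ act properly and cocompactly on each component, which contradicts Lemma \ref{lem:expand}.
\end{proof}

\subsection{The plane}
Now let $n=2$. By the theorem of Brouwer, Ker\'ekj\'art\'o and Eilenberg (see \cite{CK}), an orientation-preserving homeomorphism of the plane of order $13$ is conjugate to a rotation. In particular, it has exactly one fixed point.

\begin{prop}\label{prop:proper}
Eventually, the following holds. If $G_\Sigma$ acts on $\R^2$, preserving orientation and fixing a point $o$, and if $r$ acts nontrivially, then $\sigma$ acts properly on $A=\R^2\setminus\{o\}$.
\end{prop}

\begin{proof}
Here $M=(\R/13\Z)^2$, and $r$ and $\sigma$ are the two unit translations. For $k=(k_1,k_2)\in\Z^2$, put $g_k=r^{k_1}\sigma^{k_2}$. We write $|\cdot|$ for the sup norm on $\R^2$ and for the induced distance to zero in $(\R/13\Z)^2$.

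Let $D$ be the ball of radius $1$ about $0$. The balls $g_kD$, $k\in(\Z/13)^2$, cover $M$, and $g_kD$ is disjoint from $g_iD$ if $|k-i|\geq2$. By (H1), the conjugates of the group $Q$ of Lemma \ref{lem:Q} generate $\cH_D$. So by (H2) there is a subgroup $P<\cH_D$, generated by finitely many of these conjugates, such that the groups $P_k=g_kPg_k^{-1}$ together generate a group $H$ containing $r$ and $\sigma$. By (G1), Lemma \ref{lem:criterion} and Proposition \ref{prop:fixed}, the following hold eventually in $G_\Sigma$:
\begin{enumerate}
\item[a)] $r^{13}=[r,\sigma]=1$ and $\sigma^{13}$ commutes with $P$, so $P_k$ depends only on $k\in(\Z/13)^2$;
\item[b)] $P_k$ commutes with $P_i$ if $|k-i|\geq2$;
\item[c)] $r$ and $\sigma$ belong to $H$;
\item[d)] each $P_k$ is circle-free; and
\item[e)] in every action as in the statement, each $P_k$ has a fixed point in $A$.
\end{enumerate}

Fix such an action, and extend it to $S^2$. Put $O_k=\supp(P_k)\subset A$. Since $r\in H$ has no fixed point in $A$, the sets $O_k$ cover $A$. Call a component of $O_k$ \emph{dominant} if it is not contained in any $O_i$ with $|k-i|\geq3$. Let $V_k$ be the union of the dominant components of $O_k$. These sets are open, and $g_jV_k=V_{j+k}$.

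\smallskip
\textit{Step 1}: The sets $V_k$ cover $A$.

Let $x\in A$. For each $j$ with $x\in O_j$, let $\Omega_j$ be the component of $O_j$ containing $x$. Among these finitely many sets, choose one that is maximal under inclusion, say $\Omega=\Omega_k$. Suppose that it is not dominant, so that $\Omega\subset O_i$ with $|k-i|\geq3$. Then $\Omega\subset\Omega_i$, and maximality gives $\Omega=\Omega_i$.

We claim that every $P_j$ preserves $\Omega$. The index $j$ is at distance at least $2$ from $k$ or from $i$. By b), $P_j$ permutes the components of $O_k$ or those of $O_i$. So each element of $P_j$ either preserves $\Omega$ or moves it off itself. If some element moves it off itself, then $\Omega\subset O_j$, and maximality gives $\Omega=\Omega_j$. This contradicts Lemma \ref{lem:BK}, and the claim follows.

Thus $\partial\Omega$ is $H$-invariant, and $P_k$ fixes it pointwise. By c), all the groups $P_j$ are conjugate to $P_k$ in $H$. So $H$ fixes $\partial\Omega$ pointwise, and therefore $\partial\Omega\cap A=\emptyset$. Hence $\Omega=A$, contrary to e).

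\smallskip
\textit{Step 2}: If $|k-i|\geq3$, then $V_k\cap V_i=\emptyset$.

Let $\Omega$ and $\Omega'$ be dominant components of $O_k$ and $O_i$ respectively. Since $\Omega\not\subset O_i$, the group $P_i$ fixes a point of $\Omega$. It permutes the components of $O_k$, so it preserves $\Omega$. By d) and Lemma \ref{lem:boundary}, $P_i$ fixes $\partial\Omega$ pointwise. Hence the connected set $\Omega'\subset O_i$ misses $\partial\Omega$. It is not contained in $\Omega$, because it is dominant. So it is disjoint from $\Omega$.

\smallskip
\textit{Step 3}: We construct a height function for $\sigma$.

By Steps 1 and 2, for each $x\in A$ the set $\{k\mid x\in V_k\}$ is nonempty and lies in a square of side $2$ in the torus. Take barycenters in such squares, using a partition of unity subordinate to the sets $V_k$. This gives a continuous map $p\colon A\to(\R/13\Z)^2$ with $|p(x)-k|\leq2$ whenever $x\in V_k$. Consequently,
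\begin{equation}\label{eq:coarse}
|p(g_kx)-p(x)-k|\leq4\qquad\text{for all } x\in A,\ k\in\Z^2 .
\end{equation}

Lift $p$ to a map $\tilde p\colon\widetilde A\to\R^2$ between universal covers. Let $(g,e)$ be either $(r,(1,0))$ or $(\sigma,(0,1))$, and choose a lift $\tilde g$ of $g$. Since $\widetilde A$ is connected and $13>8$, inequality \eqref{eq:coarse} shows that for each $j\in\Z$ there is a unique vector $\beta_j\in je+13\Z^2$ with
\[ |\tilde p\circ\tilde g^{\,j}-\tilde p-\beta_j|\leq4\quad\text{on }\widetilde A . \]
The vector $\beta_{i+j}-\beta_i-\beta_j$ lies in $13\Z^2$ and has norm at most $12$, so it vanishes. Thus $\beta_j=j\beta(g)$ for a vector $\beta(g)\in e+13\Z^2$. The vectors $\beta(r)$ and $\beta(\sigma)$ are linearly independent, as they are so modulo $13$.

Let $\zeta$ generate the deck group of $\widetilde A$. Then $\tilde p\circ\zeta=\tilde p+b$ for some $b\in13\Z^2$. We have $\tilde r^{13}=\zeta^q$ for some integer $q$, so $13\beta(r)=qb$. In particular, $b$ is a real multiple of $\beta(r)$. Choose a linear functional $\lambda$ with $\lambda(\beta(r))=0$ and $\lambda(\beta(\sigma))=1$. Then $\lambda\circ\tilde p$ descends to a continuous function $h\colon A\to\R$. The functions $h\circ\sigma^j-h-j$ are bounded uniformly in $j$. As $h$ is bounded on compact sets, $\sigma$ acts properly.
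\end{proof}

\begin{prop}\label{prop:plane}
Let $n=2$. Eventually, $r$ acts trivially in every orientation-preserving action of $G_\Sigma$ on $\R^2$.
\end{prop}

\begin{proof}
Fix $\Sigma_1$ such that Proposition \ref{prop:proper} and the relations \eqref{eq:BG} hold for $G_{\Sigma_1}$. The elements of $\Sigma_1$ are words in $u$, $v$ and a finite set $S\subset\cH$. Let $S'$ be given by Corollary \ref{cor:propagate}. For large $\Sigma$, these expressions are valid in $G_\Sigma$, and $u$, $v$ and $S'$ commute with $r$.

Suppose that $r$ acts nontrivially, with unique fixed point $o$. Then $o$ is fixed by $u$, $v$ and $S'$, hence by $S$, and hence by the image of $G_{\Sigma_1}$. By Proposition \ref{prop:proper}, $\sigma$ acts properly on $A=\R^2\setminus\{o\}$. So does its conjugate $u$. The quotient $A/\langle\sigma\rangle$ is a surface whose fundamental group is an extension of $\Z$ by $\Z$. This group is not free, so the surface is compact. This contradicts Lemma \ref{lem:expand}.
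\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\Sigma\supset F$ for which the conclusion of Proposition \ref{prop:high} (if $n\geq3$) or Proposition \ref{prop:plane} (if $n=2$) holds. Let $R<\cG_n$ be a subgroup containing $\Sigma$ as in Lemma \ref{lem:normal}, and choose a finite generating set of $R$ that contains $\Sigma$. Let $G$ have these generators and the following finitely many relations, all valid in $R$:
\begin{itemize}
\item the defining relations of $G_\Sigma$;
\item for each generator and each nontrivial $f\in F$, one relation expressing that generator as a product of conjugates of $f^{\pm1}$.
\end{itemize}
Then $G$ is finitely presented and maps onto $R\neq1$. This proves (1).

The group $G$ contains $F$ and is normally generated by each nontrivial element of $F$. So a homomorphism from $G$ that is not injective on $F$ is trivial. Since $|F|>2$, every homomorphism $G\to\Z/2$ is trivial, and every action of $G$ on $\R^n$ preserves orientation. Composing such an action with $G_\Sigma\to G$, we see from the choice of $\Sigma$ that it is not faithful on $F$. Hence it is trivial, which proves (2).
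\end{proof}

\section{Questions}

Corollary 2.7 of \cite{NY} also involves groups of germs that depend on a parameter, which describe perturbations of foliations. Their analogs for $\R^n$ contain $\cG_n$. So Theorem \ref{thm:main} shows that, for $n\geq2$, none of the three conditions on germs in that corollary implies the existence of a nontrivial action on $\R^n$. Our argument does not compare these conditions with each other.

\begin{question}
Let $n\geq2$. If a countable group acts nontrivially by parametrized germs at the origin of $\R^n$, must it have a nontrivial homomorphism to $\cG_n$?
\end{question}

The finite group $F$ is used in an essential way in our proof.

\begin{question}
Does every countable torsion-free subgroup of $\cG_2$ act faithfully on the plane?
\end{question}

\begin{thebibliography}{DNR14}

\bibitem[And58]{And} R.~D. Anderson, \emph{The algebraic simplicity of certain groups of homeomorphisms}, Amer. J. Math. 80 (1958).

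\bibitem[BK84]{BK} M.~Brown and J.~M. Kister, \emph{Invariance of complementary domains of a fixed point set}, Proc. Amer. Math. Soc. 91 (1984).

\bibitem[Bor60]{Bor} A.~Borel, \emph{Seminar on transformation groups}, Annals of Mathematics Studies 46, Princeton University Press, 1960.

\bibitem[BV11]{BV} M.~R. Bridson and K.~Vogtmann, \emph{Actions of automorphism groups of free groups on homology spheres and acyclic manifolds}, Comment. Math. Helv. 86 (2011).

\bibitem[Cal04]{Cal} D.~Calegari, \emph{Circular groups, planar groups, and the Euler class}, Geom. Topol. Monogr. 7 (2004).

\bibitem[CFP96]{CFP} J.~W. Cannon, W.~J. Floyd, and W.~R. Parry, \emph{Introductory notes on Richard Thompson's groups}, Enseign. Math. 42 (1996).

\bibitem[CK94]{CK} A.~Constantin and B.~Kolev, \emph{The theorem of Ker\'ekj\'art\'o on periodic homeomorphisms of the disc and the sphere}, Enseign. Math. 40 (1994).

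\bibitem[CM23]{CM} L.~Chen and K.~Mann, \emph{Structure theorems for actions of homeomorphism groups}, Duke Math. J. 172 (2023).

\bibitem[DNR14]{DNR} B.~Deroin, A.~Navas, and C.~Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem[EK71]{EK} R.~D. Edwards and R.~C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971).

\bibitem[Fis60]{Fis} G.~M. Fisher, \emph{On the group of all homeomorphisms of a manifold}, Trans. Amer. Math. Soc. 97 (1960).

\bibitem[GS87]{GS} \'E.~Ghys and V.~Sergiescu, \emph{Sur un groupe remarquable de diff\'eomorphismes du cercle}, Comment. Math. Helv. 62 (1987).

\bibitem[Hae62]{Hae} A.~Haefliger, \emph{Vari\'et\'es feuillet\'ees}, Ann. Scuola Norm. Sup. Pisa 16 (1962).

\bibitem[Hyd19]{Hyde} J.~Hyde, \emph{The group of boundary fixing homeomorphisms of the disc is not left-orderable}, Ann. of Math. 190 (2019).

\bibitem[LR11]{LR} F.~Le Roux, \emph{Free planar actions of the Klein bottle group}, Geom. Topol. 15 (2011).

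\bibitem[Man15]{Mann} K.~Mann, \emph{Left-orderable groups that don't act on the line}, Math. Z. 280 (2015).

\bibitem[Mat71]{Mat} J.~N. Mather, \emph{The vanishing of the homology of certain groups of homeomorphisms}, Topology 10 (1971).

\bibitem[Moo25]{Moo} R.~L. Moore, \emph{Concerning upper semi-continuous collections of continua}, Trans. Amer. Math. Soc. 27 (1925).

\bibitem[NB26]{NB} C.-F. Nyberg-Brodda, \emph{The Baumslag--Gersten group and a problem of Olshanskii}, arXiv:2606.27408.

\bibitem[New31]{New} M.~H.~A. Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. 2 (1931).

\bibitem[NY23]{NY} S.~Nariman and M.~Yazdi, \emph{On $C^0$-stability of compact leaves with amenable fundamental group}, arXiv preprint, 2023.

\bibitem[Pom92]{Pom} Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem[Thu74]{Thu} W.~P. Thurston, \emph{A generalization of the Reeb stability theorem}, Topology 13 (1974).

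\bibitem[WM06]{WM} D.~Witte Morris, \emph{Amenable groups that act on the line}, Algebr. Geom. Topol. 6 (2006).

\end{thebibliography}

\end{document}
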